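\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\def\Cox{\hfill$\Box$\bigskip}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\k{\kappa}
\def\s{\sigma}
\def\phi{\varphi}
\def\LL{{\mathcal L}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\tr}{tr}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The optimal constant in the non-reconstruction criterion\\
for Markov chains on Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Formentin and K\"ulske proved that a $q$-state Markov chain with positive transition
matrix $M$ is non-reconstructible on a Galton-Watson tree of mean offspring $d$ if
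$d\,c(M)<1$, where $c(M)$ is a contraction coefficient for the symmetrized entropy.
We study the smallest constant $c_*(M)$ for which this statement is true.

We prove $\g(M)/b\le c_*(M)\le \g(M)/a$. Here $\g(M)$ is given by a finite-dimensional
Gaussian variational problem, and $a,b$ are the extreme values of the transition density
with respect to the invariant measure. This criterion is asymptotically optimal at weak
coupling, uniformly in $q$. At arbitrary coupling we show that $c_*(M)<c(M)$ unless $c(M)$
already equals the Kesten-Stigum value, and likewise for the relative entropy
coefficient of Gu and Polyanskiy. We also give finite-dimensional criteria whose constants
converge to $c_*(M)$ geometrically fast.

Finally, the Kesten-Stigum bound is shown to be exact, on all trees, for every weakly coupled
normal doubly stochastic matrix with at most four states. The proofs rest on a
non-asymptotic comparison with Gaussian channels in the less noisy order.
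\end{abstract}

\smallskip
\noindent{\bf AMS subject classification:} 60K35, 82B20, 94A17
\bigskip

{\em Keywords:} Reconstruction problem, Galton-Watson tree, extremal Gibbs measure,
Kesten-Stigum bound, less noisy order, Gaussian channel.

\section{Introduction}

The reconstruction problem asks whether the spins far from the root of a tree retain
information about the spin at the root. In statistical mechanics it is the question whether
the free Gibbs measure is extremal. On a tree with $d$ children per vertex on average, the
Kesten-Stigum bound \cite{KS,MP} gives reconstruction if $d|\l_2|^2>1$, where $\l_2$ is the
second eigenvalue of the transition matrix. This is the true threshold for the symmetric Ising
model \cite{BRZ} and for nearly symmetric binary channels \cite{BCMR}, but not in general \cite{Mo}.

Most further sharp results concern special families of matrices. For the Potts model at large
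degree, Sly \cite{Sly} used a Gaussian approximation to prove sharpness of the Kesten-Stigum
bound for $q=3$ and to find the asymptotic threshold for $q\ge5$. Liu and Ning \cite{LN} treated
asymmetric binary channels in this way. Mossel, Sly and Sohn \cite{MSS} proved sharpness for
$q=3,4$ on Galton-Watson trees of large mean, under tail assumptions on the offspring, and asked
for an extension to general trees. Recent preprints cover regular and Poisson trees of every degree
for $q=3$ \cite{OA3} and for the ferromagnet with $q=4$ \cite{OA4}, and the latter model on
bounded-degree trees \cite{OAcap}.

For general matrices there are two entropy criteria. Formentin and K\"ulske \cite{FK} proved
non-reconstruction when $d\,c(M)<1$, with $c(M)$ the contraction coefficient of the symmetrized
entropy. Gu and Polyanskiy \cite{GP} proved the same with the coefficient $\eta(M)$ of the
relative entropy. Neither criterion comes with a converse.

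Here we ask for the best constant in a criterion of this form. We enclose it between two
explicit multiples of a Gaussian quantity, and we approximate it to any accuracy by
finite-dimensional problems. We also show that it is strictly smaller than both entropy constants
for every matrix for which the Kesten-Stigum bound leaves room for an improvement.

Our main tool is the less noisy order of K\"orner and Marton \cite{KM}, in the $\chi^2$ form
given by Makur and Polyanskiy \cite{MaPo}. Gu, Roozbehani and Polyanskiy \cite{GRP} applied this
order to the symmetric Ising model on trees, comparing with erasure channels, binary symmetric
channels and their finite mixtures. Finite approximations of the recursion also underlie the
computational method of \cite{BM}. The Gaussian recursion is the matrix version of the one in
\cite{Sly}, but we reach it by inequalities valid at every degree instead of a central limit theorem.

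Section \ref{s2} describes the model and states the results. Section \ref{s3} gives the proofs.

\section{Model and results}\label{s2}

Let $T$ be a locally finite rooted tree, and write $v\to w$ if $w$ is a child of $v$. Let $M$ be a
$q\times q$ stochastic matrix with positive entries and invariant distribution $\a$. Under the
measure $\P$ the spin at the root has law $\a$, and the spins $\s(w)$ of the children of $v$ are drawn
independently from $M(\s(v),\cdot)$. There is {\em reconstruction} if the conditional law of
the root spin, given the spins at level $N$, does not converge in probability to $\a$. In that case the Gibbs
measure $\P$ is not extremal. If there is no reconstruction on the subtree of descendants of any
vertex, then $\P$ is tail trivial, that is, extremal.

An offspring law $\Q$ is the law of a random variable $D\in\{0,1,\dots\}$ with finite mean $d$.
We call $\Q$ {\em reconstructive} if there is reconstruction on its Galton-Watson tree with positive
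probability. Otherwise $\P$ is extremal for almost every tree. The optimal constant is
\[
c_*(M)=\sup\{1/d:\ \Q\text{ is reconstructive}\},\qquad \sup\emptyset=0 .
\]
It is the smallest $c\ge 0$ such that $d\,c<1$ implies almost sure extremality for all offspring laws.

Let $S(p|\a)$ be the relative entropy, $L(p)=S(p|\a)+S(\a|p)$, and
$M^{\rm rev}(i,j)=\a_jM(j,i)/\a_i$. With suprema over positive probability vectors $p\neq\a$, put
\[
c(M)=\sup_p\frac{L(pM^{\rm rev})}{L(p)},\qquad
\eta(M)=\sup_p\frac{S(pM^{\rm rev}|\a)}{S(p|\a)} .
\]
The branching number $\br(T)$ is the supremum of those $r$ for which $\sum_{v\in\Lambda}r^{-|v|}$ is
bounded away from zero over all cutsets $\Lambda$. It equals $d$ for almost every infinite
Galton-Watson tree \cite{LP}, and there is reconstruction if $\br(T)|\l_2|^2>1$ \cite{MP}.
Together with \cite{FK,GP} this gives the known bounds
\[
|\l_2|^2\le c_*(M)\le\min\{c(M),\eta(M)\}.
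\]

To state our results we need some notation for channels. A {\em channel} $V=(V_1,\dots,V_q)$ is a
family of mutually absolutely continuous laws, where $V_i$ is the law of the output given the input $i$.
Its {\em density} is the vector $x$ with $x_i=dV_i/d(\a V)$, viewed as a random vector under
$\a V=\sum_i\a_iV_i$. Thus $\E x_i=1$. We identify channels whose densities have the same law, and call $V$
trivial if all $V_i$ coincide. On $H=\{h\in\R^q:\sum_ih_i=0\}$ define the quadratic forms
\[
J_p(V)[h]=\E\,\frac{(h\cdot x)^2}{p\cdot x},\qquad C(V)=J_\a(V).
\]
We write $V\preceq W$ if $J_p(V)\le J_p(W)$ for all positive probability vectors $p$. This is the less
noisy order.

The channel $MV$ has laws $\sum_jM(i,j)V_j$. Its density $Mx$ has coordinates between
\[
a=\min_{i,j}\frac{M(i,j)}{\a_j}\qquad\text{and}\qquad b=\max_{i,j}\frac{M(i,j)}{\a_j}.
\]
The channel $V\otimes W$ has laws $V_i\otimes W_i$. The output of $V^{\otimes D}$ consists of $D$, drawn
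independently of the input, and of $D$ conditionally independent outputs of $V$. We write
$MV^{\otimes D}$ for $M(V^{\otimes D})$.

Given a form $C\ge0$ on $H$, choose vectors $m_1,\dots,m_q$ with $|\sum_ih_im_i|^2=C[h]$. The
{\em Gaussian channel} $G(C)$ maps the input $i$ to $m_i$ plus a standard Gaussian vector. Put
$\Phi(C)=C(MG(C))$, which is a $(q-1)$-dimensional Gaussian integral, and
\begin{equation}\label{gamma}
\g(M)=\sup\bigl\{c\ge0:\ \E\,\Phi(\Theta C)\ge c\,C\text{ for some $C$ and $\Theta$}\bigr\}.
\end{equation}
Here $C\ge0$ is a non-zero form and $\Theta\ge0$ is a random variable of mean one. By Carath\'eodory's
theorem $\Theta$ need not take more than $\binom q2+2$ values. Let $\g_1(M)$ be the same supremum with
$\Theta\equiv1$. For a positive definite form $A$, let $\g_A(M)$ be the smallest number with
$\Phi(sA)\le\g_A(M)\,sA$ for all $s>0$.

\begin{thm}\label{T1}
Let $M$ be any positive transition matrix.
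\begin{enumerate}
\item[(i)] If $d\,\g(M)<a$, then $\P$ is extremal for almost every Galton-Watson tree. Moreover,
\[
\g(M)/b\ \le\ c_*(M)\ \le\ \g(M)/a .
\]
\item[(ii)] The Poisson law of mean $d$ is reconstructive if $d\,\g_1(M)>b$, and it is not if $d\,\g_1(M)<a$.
\item[(iii)] For every $A$ we have $\g(M)\le\g_A(M)$, and $\P$ is extremal on every tree with
$\br(T)\g_A(M)<a$.
\end{enumerate}
\end{thm}

If $|M(i,j)/\a_j-1|\le\e$ for all $i,j$, this gives $|\g(M)-c_*(M)|\le\e\,c_*(M)$, whatever $q$ and $\a$ are.
The next two theorems are not limited by the size of $b/a$. The first says exactly when the entropy criteria are optimal.

\begin{thm}\label{T2}
If $c(M)>|\l_2|^2$, then $c_*(M)<c(M)$. If $\eta(M)>|\l_2|^2$, then $c_*(M)<\eta(M)$.
\end{thm}

The second gives criteria which realize this gain. Let $c_n(M)$ be the supremum of $1/\E D$ over all
$D$ with at most $n$ values for which some non-trivial channel $U$ with at most $n$ outputs satisfies
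$U\preceq MU^{\otimes D}$.

\begin{thm}\label{T3}
Let $m\ge 1$ be so large that
\[
\delta_m=\frac{2b}{a}\Bigl[\bigl(1-(1-a/b)^m\bigr)^{-3}-1\Bigr]\le1,
\]
and let $n=\binom{m+q}{q-1}+1$. If $d\,(1+\delta_m)c_n(M)<1$, then $\P$ is extremal for almost every
Galton-Watson tree. Moreover,
\[
c_n(M)\le c_*(M)\le(1+\delta_m)\,c_n(M).
\]
\end{thm}

So the constants $(1+\delta_m)c_n(M)$ converge to $c_*(M)$ geometrically in $m$. For large $m$ they are smaller than
$\min\{c(M),\eta(M)\}$, unless this minimum is $|\l_2|^2$.

For small alphabets we can remove the loss in Theorem \ref{T1} altogether. For a doubly stochastic
$M$ let $\rho$ denote its second singular value.

\begin{thm}\label{T4}
There is an absolute constant $\rho_0>0$ with the following property. Let $q\le4$ and let $M$ be doubly
stochastic with $\rho\le\rho_0$. Then $\P$ is extremal on every tree with $\br(T)\rho^2<1$, and on
almost every Galton-Watson tree with $d\rho^2\le1$. If $M$ is also normal, then $\rho=|\l_2|$, so the
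Kesten-Stigum bound is exact and $c_*(M)=|\l_2|^2$.
\end{thm}

{\bf Remark 1. (On leaves.)} The offspring laws in \cite{FK} do not charge $0$. This restriction does not change
$c_*(M)$. Conditionally on survival, the vertices with an infinite line of descent form a Galton-Watson tree
$T'$ without leaves and with the same mean \cite{LP}. For fixed $k$ and large $N$, level $N$ of $T$ contains
level $N$ of $T'$ and descends from level $k$ of $T'$. Hence reconstruction on $T$ and on $T'$ are equivalent.

{\bf Remark 2. (On scope.)} Theorem \ref{T4} includes the Potts matrices of either sign, so it gives
the extension to general trees asked for in \cite{MSS} and removes the assumptions on the offspring made
there. Some restriction on $\rho$ is necessary, since the Kesten-Stigum bound is not sharp for the four-state
antiferromagnet at small degree \cite{MSS}. We do not compute $\rho_0$ or the size of the gaps in Theorem \ref{T2}, and
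we have no closed formula for $c_*(M)$ at strong coupling.

\bigskip
{\bf Example (Uniform invariant measure and Potts model.)} Let $\a$ be uniform and $I[h]=q\sum_ih_i^2$. By
symmetry $C(G(sI))=g(s)I$ where, with independent standard normal variables $Z_i$,
\[
g(s)=\frac1{q-1}\Bigl(\E\,\frac{q}{1+\sum_{i=2}^q e^{-qs+\sqrt{qs}\,(Z_i-Z_1)}}-1\Bigr).
\]
Put $\k_q=\sup_{s>0}g(s)/s$. Then $\g_I(M)=\k_q\rho^2$ for all doubly stochastic $M$. For the Potts matrix
$M(i,j)=\l 1_{i=j}+(1-\l)/q$, the choice $C=sI$ in \eqref{gamma} shows that $\g=\g_1=\g_I=\k_q\l^2$.
In particular, for $\l>0$ the free Potts measure is extremal on every tree with
\begin{equation}\label{potts}
\br(T)\,\l^2<(1-\l)/\k_q .
\end{equation}
The number $1/\k_q$ is the limit of the critical value of $d\l^2$ found in \cite{Sly} for regular trees and $q\ge5$.

Take for instance $q=5$ and $\l=0.05$, so that the Kesten-Stigum degree is $400$. The test vectors
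$p=(0.64,0.09,\dots,0.09)$ and $p=(0.8,0.05,\dots,0.05)$ give $1/c(M)<297$ and $1/\eta(M)<307$.
Lemma \ref{Lg} below gives $\k_5<1.09$, so \eqref{potts} covers all $d\le348$.

\section{Proofs}\label{s3}

We write $\av u=\sum_i\a_iu_i$ and multiply vectors coordinatewise. Densities lie in
$\mathcal X=\{x>0:\av x=1\}$. For a function $F$ on $\mathcal X$ and a channel $V$ with density $x$ we
put $F(V)=\E F(x)$. Let $\chi(x)=\av{(x-1)^2}$, and let $\Pi_t$ be a Poisson variable of mean $t$.
Theorem \ref{T1} will follow from the next proposition.

\begin{prop}[Gaussian comparison]\label{PG}
Let the density of $V$ have coordinates in $[a,b]$, and let $C=C(V)$. Then
\[
V\preceq G(C/a),\qquad G(tC/b)\preceq V^{\otimes\Pi_t}\preceq G(tC/a)\quad(t\ge0).
\]
\end{prop}

We first recall two standard descriptions of $J_p$. For a square integrable function $\phi$ of the output,
let $u_i=\int\phi\,dV_i$, and let $\Var_p$ denote the variance when the input has law $p$. Then
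\begin{equation}\label{var}
J_p(V)[h]=\sup_\phi\frac{(h\cdot u)^2}{\Var_p\phi},\qquad
\Var_p\phi=\Var_pu+\sum_ip_i\Var_{V_i}\phi .
\end{equation}
The first identity is the Cauchy-Schwarz inequality, with equality for $\phi=(h\cdot x)/(p\cdot x)$.

Next, let $p^V$ be the posterior law of the input when the prior is $p$. For $f\in\R^q$ put
$h_{p,f}=p\,(f-p\cdot f)$. Every $h\in H$ has this form, and by Bayes' formula
\[
\Gamma_V(p,f):=\Var_p(p^V\cdot f)=J_p(V)[h_{p,f}].
\]
Orthogonality of martingale increments gives the chain rule
\begin{equation}\label{chain}
\Gamma_{U\otimes V}(p,f)=\Gamma_U(p,f)+\E\,\Gamma_V(p^U,f),
\end{equation}
where the input has law $p$. Exchanging one factor at a time, we obtain
\begin{equation}\label{tele}
\Gamma_{\bigotimes V_j}(p,f)-\Gamma_{\bigotimes V'_j}(p,f)
=\sum_j\E\,(\Gamma_{V_j}-\Gamma_{V_j'})(p^{U_j},f),\qquad
U_j=\bigotimes_{i<j}V_i\otimes\bigotimes_{i>j}V'_i .
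\end{equation}
So $\preceq$ is preserved by products. It is preserved by $M$, because $J_p(MV)[h]=J_{pM}(V)[hM]$. It is
preserved by mixtures with an observed label, because $J_p$ is linear in the law of the density.
By Cauchy-Schwarz, $MV\preceq M$, where $M$ is regarded as a channel. Finally,
$G(C)\otimes G(C')=G(C+C')$, so $G$ and $\Phi$ are monotone.

\bigskip
{\bf Proof of Proposition \ref{PG}.}
Let $m_i$ be the means of $G(C/a)$. Fix $\phi$ as above and put $r=a\Var_\a\phi$. Since $V_i\ge a\,\a V$, we have
$\Var_{V_i}\phi\ge r$ for all $i$. By \eqref{var} at $p=\a$,
\[
(h\cdot u)^2\le C[h]\Var_\a\phi=r\,\Bigl|\sum_ih_im_i\Bigr|^2\qquad(h\in H).
\]
Hence there are a vector $z$ with $|z|^2\le r$ and a number $z_0$ such that $u_i=z\cdot m_i+z_0$ for all $i$.
The function $z\cdot\xi+z_0$ of the Gaussian output $\xi$ has the same conditional means as $\phi$, and its
conditional variances are at most $r$. Now \eqref{var} gives $V\preceq G(C/a)$.

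For the second claim, we note that for any fixed form $B\ge0$, uniformly in $p$,
\begin{equation}\label{inf}
J_p(G(\e B))=\e B+O(\e^2).
\end{equation}
Indeed, let $m_i$ now be the means of $G(B)$. The lower bound follows from \eqref{var}, with $\phi$ the
coordinate along $\sum_ih_im_i$. By convexity of $z\mapsto1/z$, an upper bound is
\[
\sum_ip_i\,\E\frac{(h\cdot x)^2}{x_i}=\sum_{i,j,k}p_ih_jh_k\,e^{\e(m_j-m_i)\cdot(m_k-m_i)}=\e B[h]+O(\e^2|h|^2).
\]
Also $\Gamma_{V^{\otimes\Pi_\e}}(p,f)=\e\Gamma_V(p,f)+O(\e^2)$ uniformly in $p$, and $C/b\le J_p(V)\le C/a$.
Write the Poisson channel and the Gaussian channels as products of $k$ factors with $\e=t/k$. Then \eqref{tele} gives
both inequalities for $\Gamma$ up to an error $O(1/k)$, and we let $k\to\infty$.
\Cox

We turn to the recursion on the tree. For $|v|\le N$, consider the channel from $\s(v)$ to the spins of the
descendants of $v$ at level $N$. Applying $M$ to it gives the {\em message} $V_v^N$. Thus $V_v^N=M$ if $|v|=N$, and
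\begin{equation}\label{rec}
V_v^N=M\bigotimes_{w:v\to w}V_w^N\qquad(|v|<N).
\end{equation}
For a Galton-Watson tree we may include the tree in the output. The messages of the root then satisfy
$V^{(0)}=M$ and $V^{(N+1)}=M(V^{(N)})^{\otimes D}$.

\begin{lem}\label{Lrec}
(i) The densities of $V^{(N)}$ converge in law to the density of a channel $V$ with $V=MV^{\otimes D}$. The
offspring law is reconstructive if and only if $V$ is non-trivial.

(ii) Let $\LL$ be a bounded function of messages which dominates some norm of $C(\cdot)$ and satisfies
$\LL(V_v^N)\le c\sum_{w:v\to w}\LL(V_w^N)$ for $|v|<N$. If $c\br(T)<1$, then $\P$ is extremal.
\end{lem}

{\bf Proof.} (i) The posteriors of the root spin, given the tree and the spins at levels $\ge N$, form a bounded
backward martingale. So the densities converge. For fixed $D$ the recursion is continuous in the law
of a density in $[a,b]^q$, and dominated convergence gives the fixed point equation. The limiting channel from
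the root spin is $V^{\otimes D}$, which is trivial exactly when $V=MV^{\otimes D}$ is.

(ii) Below any $v$ there are finite cutsets $\Lambda$ with $\sum_{w\in\Lambda}c^{|w|}$ arbitrarily small. Iterating
the inequality down to $\Lambda$ gives $\LL(V_v^N)\to0$. Hence all messages become trivial in the limit, and there is no
reconstruction at any vertex.
\Cox

{\bf Proof of Theorem \ref{T1}.}
(i) Let $\Q$ be reconstructive, with fixed point $V$ and $C=C(V)\ne0$. By Proposition \ref{PG},
$V^{\otimes k}\preceq G(kC/a)$ for every $k$. Therefore
\[
C=C(MV^{\otimes D})\le\E\,\Phi(DC/a).
\]
Using the form $dC/a$ and $\Theta=D/d$ in \eqref{gamma}, we get $\g(M)\ge a/d$. This proves the criterion and
the upper bound on $c_*$.

Conversely, let $\E\Phi(\Theta C)\ge cC$ with $c>0$ and $C\neq0$. Given $\Theta$, let $D$ be Poisson of mean $b\Theta/c$, so that
$d=b/c$. We claim that $C(V^{(N)})\ge cC$ for all $N$. For $N=0$ this follows from $MG(\Theta C)\preceq M$.
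If it holds for $N$, then Proposition \ref{PG} gives $(V^{(N)})^{\otimes\Pi_{b\theta/c}}\succeq G(\theta C)$ for all
$\theta\ge0$. Hence $C(V^{(N+1)})\ge\E\Phi(\Theta C)\ge cC$. So the law of $D$ is reconstructive, and $c_*\ge c/b$.

(ii) Repeat the first argument with $V^{\otimes\Pi_d}\preceq G(dC/a)$, and the second with $\Theta\equiv1$ and $c=b/d$.

(iii) Let $\|C\|_A=\sup_hC[h]/A[h]$. By monotonicity, $\|\Phi(C)\|_A\le\g_A\|C\|_A$, whence $\g\le\g_A$.
Proposition \ref{PG} and \eqref{rec} give $C(V_v^N)\le\Phi(\sum_wC(V_w^N)/a)$. Thus Lemma \ref{Lrec}(ii) applies to
$\LL(V)=\|C(V)\|_A$ with $c=\g_A/a$.
\Cox

For the other theorems we need two lemmas on products of channels.

\begin{lem}[Gain from repetition]\label{Lrep}
For every channel, $C(V^{\otimes j})\ge\frac{j}{1+j\chi(V)}C(V)$. If the density of $V$ has coordinates in $[a,b]$, then
$J_p(V\otimes V)\ge(1+\frac a{2b})J_p(V)$ for all $p$.
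\end{lem}

{\bf Proof.} Suppose that $\Var_pu\le r\Var_p\phi$ for all $\phi$. The average of $\phi$ over $j$ outputs has the
same conditional means, and its variance is at most $\frac{1+(j-1)r}{j}\Var_p\phi$. By \eqref{var},
$J_p(V^{\otimes j})\ge\frac j{1+(j-1)r}J_p(V)$.

For $p=\a$ we may take $r=\chi(V)$, by Cauchy-Schwarz applied to $u_i-\av u=\E(x_i-1)(\phi-\E\phi)$. In the
second case $\Var_{V_i}\phi\ge a\Var_\a\phi\ge\frac ab\Var_p\phi$, so we may take $r=1-a/b$.
\Cox

\begin{lem}[Approximate additivity]\label{Ladd}
Let $F$ be a polynomial with $F(1)=0$, and let $V$ have density $y$. With $K$ depending only on $F$ and $\a$,
\begin{equation}\label{add}
|F(U\otimes V)-F(U)-F(V)|\le K\chi(U)\,\E\bigl[\chi(y)(\min_iy_i)^{-3}\bigr].
\end{equation}
If the densities of $V_1,\dots,V_k$ have coordinates at least $a$, then, with $K$ depending also on $a$,
\begin{equation}\label{add2}
\Bigl|F\Bigl(\bigotimes_jV_j\Bigr)-\sum_jF(V_j)\Bigr|\le K\sum_j\chi(V_j)\min\Bigl\{1,\sum_{i<j}\chi(V_i)\Bigr\}.
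\end{equation}
\end{lem}

{\bf Proof.} Let $x$ be the density of $U$, taken independent of $y$. Then
\begin{equation}\label{prod}
F(U\otimes V)=\E\tilde F(xy),\qquad\tilde F(z)=\av zF(z/\av z),
\end{equation}
an identity which does not require $F$ to be a polynomial.
Put $z_{r,t}=(1+r(x-1))(1+t(y-1))$ and $\Psi(r,t)=\E\tilde F(z_{r,t})$. As $x$ and $y$ have mean one,
$\partial_r\Psi(0,t)=\partial_t\Psi(r,0)=0$. So the difference in \eqref{add} equals
\[
\int_0^1\!\!\int_0^1(1-r)(1-t)\,\partial_r^2\partial_t^2\Psi(r,t)\,dr\,dt .
\]
By homogeneity, the derivatives of $\tilde F$ of order $j$ are $O(\av z^{1-j})$ on the positive orthant. Since
$\av{z_{r,t}}\ge\min_iy_i$ and $\min_iy_i\le1$, this proves \eqref{add}.

As $\chi$ is bounded, \eqref{add} with $F=\chi$ yields $\chi(\bigotimes_{i<j}V_i)\le K\min\{1,\sum_{i<j}\chi(V_i)\}$.
Inserting this in \eqref{add} and summing over $j$ gives \eqref{add2}.
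\Cox

{\bf Proof of Theorem \ref{T2}.}
In the coordinates $x=p/\a$ the map $p\mapsto pM^{\rm rev}$ becomes $x\mapsto Mx$, and the two entropies become
$S(x)=\av{x\log x}$ and $L(x)=\av{(x-1)\log x}$.

Let $c$ be either $c(M)$ or $\eta(M)$, and suppose that $c_*=c>|\l_2|^2$. Choose a sequence of reconstructive laws with
$d\to1/c$. Let $V$ be the corresponding fixed points, with densities $y$, and let $s=\chi(V)>0$. The symbol $o(\cdot)$ refers to this
sequence, and constants $K$ are uniform along it. Put
\[
\nu_k=s\sum_{j=1}^{k-1}\min\{1,js\}\le\min\{ks,\,k(k-1)s^2\}.
\]

{\em Step 1: the recursion is not close to linear.} The fixed point equation and \eqref{add2} give
\[
C(V)[h]=d\,C(V)[hM]+O(|h|^2\,\E\nu_D).
\]
The map $C\mapsto C[\,\cdot\,M]$ on quadratic forms on $H$ has spectral radius $|\l_2|^2$, and $\lim d|\l_2|^2<1$. Summing
the Neumann series, we obtain eventually
\begin{equation}\label{nonlin}
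\E\nu_D\ge s/K .
\end{equation}

{\em Step 2: the case $c=\eta(M)$.} Let $x$ be the density of $V^{\otimes j}$, independent of $y$, and let
$Z=\av{xy}\le b$. By \eqref{prod} and $\E Z=1$,
\[
S(V^{\otimes j})+S(V)-S(V^{\otimes(j+1)})=\E Z\log Z\ge\frac{\E(Z-1)^2}{2b}.
\]
The covariance operator $\Sigma$ of $y$ in $L^2(\a)$ has trace $s$. By Lemma \ref{Lrep},
\[
\E(Z-1)^2=\E\,C(V^{\otimes j})[\a(y-1)]\ge\frac{j\tr\Sigma^2}{1+js}\ge\frac{js^2}{q(1+js)}.
\]
Summing over $j$ gives $S(V^{\otimes k})\le kS(V)-\nu_k/K$. With \eqref{nonlin},
\[
S(V)\le c\,S(V^{\otimes D})\le c\,(dS(V)-s/K).
\]
Since $0<S(V)\le s$, we get $d\ge1/c+1/K$, a contradiction.

{\em Step 3: the case $c=c(M)$.} Here products cause no loss. As observed in \cite{FK},
\begin{equation}\label{SKL}
L(V)=\sum_{i,j}\a_i\a_jS(V_i|V_j),\qquad\text{so that}\qquad L(V^{\otimes k})=kL(V).
\end{equation}
We use instead the first order condition for the maximizers in $c(M)$. Define
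\[
R(x)=\av{1/x}-1=\av{(x-1)^2/x},\quad \Delta(x)=cL(x)-L(Mx),\quad \Delta'(x)=cR(x)-R(Mx).
\]
Then $\Delta\ge0$, and the derivative of $\Delta(1+t(x-1))$ at $t=1$ is $\Delta(x)+\Delta'(x)$. So $\Delta'$
vanishes wherever $\Delta$ does. It follows that for each $\e>0$ there is a $K_\e\ge1$ with
\begin{equation}\label{point}
\Delta'\le\e(L+R^2)+K_\e\Delta\qquad\text{on }\mathcal X.
\end{equation}
Indeed, near $x=1$ we have $\Delta'-\Delta=O(|x-1|^3)\le\e L$. Near the boundary of $\mathcal X$ we have
$\Delta'\le cR\le\e R^2$. On the remaining compact set, $\Delta$ is bounded away from zero on the closed subset where
$\Delta'\ge\e L$.

Both $L(V)$ and $R(V)$ lie between $s/b$ and $s/a$. By \eqref{SKL},
\begin{equation}\label{small}
\Delta(V^{\otimes D})=(cd-1)L(V)=o(s).
\end{equation}
As $L(Mx)$ is bounded, there is a constant $X_0$ such that $\Delta(V^{\otimes k})\ge cks/(2b)$ whenever $ks>X_0$.
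So \eqref{small} and \eqref{nonlin} imply, eventually,
\begin{equation}\label{split}
\E[Ds;\,Ds>X_0]=o(s),\qquad \E[D(D-1)s^2;\,Ds\le X_0]\ge s/K .
\end{equation}

For the density $x$ of $V^{\otimes k}$ and $r=1,2$, formula \eqref{prod} gives
\begin{equation}\label{neg}
\E\av{x^{-r}}=\sum_{i,j_0,\dots,j_r}\a_i\a_{j_0}\cdots\a_{j_r}\bigl(\E\,y_{j_0}\cdots y_{j_r}y_i^{-r}\bigr)^k .
\end{equation}
Each expectation on the right is $1+O(s)$, by Taylor's formula. Since $R(x)^2\le\av{x^{-2}}-1$, we get
$\E R(x)^2\le Kks$ for $ks\le X_0$. Thus \eqref{point} and \eqref{small} show that
\[
\Xi:=\sum_{k:\,ks\le X_0}\Q(D=k)\,\Delta'(V^{\otimes k})\le K\e s+K_\e\,o(s).
\]

For a lower bound on $\Xi$, use \eqref{neg} with $r=1$. We have $\beta^k-1\ge k(\beta-1)$ for all $\beta>0$, and for $\beta\ge1$ we
may add $\binom k2(\beta-1)^2$ on the right. When $j_0=j_1=j$, the base $\beta$ satisfies $\beta-1=\E(y_j-y_i)^2/y_i$,
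which is at least $2s/b$ for some pair $i,j$. Hence
\[
R(V^{\otimes k})\ge kR(V)+k(k-1)s^2/K .
\]
Using $R\ge0$, $R(MV^{\otimes D})=R(V)$ and \eqref{split}, we conclude that
\[
\Xi\ge(cd-1)R(V)-o(s)+s/K=s/K-o(s).
\]
For small $\e$ the two bounds on $\Xi$ are incompatible.
\Cox

{\bf Proof of Theorem \ref{T3}.}
If $U\preceq MU^{\otimes D}$, then $U\preceq M=V^{(0)}$, and by induction $U\preceq V^{(N)}$ for all $N$. For
non-trivial $U$ the law of $D$ is therefore reconstructive. Hence $c_n\le c_*$.

For the other inequality put $r=1-(1-a/b)^m$. The polynomial $P(z)=(1-(1-z/b)^m)/z$ has degree $m-1$, and
$r/z\le P(z)\le1/z$ on $[a,b]$. Suppose that two channels $V,V'$ have densities in $[a,b]^q$ with the same moments up
to degree $m+1$. Then $\E(h\cdot x)^2P(p\cdot x)$ is the same for both, so
\begin{equation}\label{mom}
rJ_p(V)\le J_p(V')\le r^{-1}J_p(V)\qquad\text{for all }p .
\end{equation}
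Since $\mathcal X$ has dimension $q-1$, these moments are described by a vector in $\R^{n-2}$. We use Carath\'eodory's theorem in the following form:
the mean of an integrable random vector in $\R^k$ is a convex combination of $k+1$ of its values.

Let the law of $D$ be reconstructive, with fixed point $V$. There is a channel $V'$ with at most $n-1$ outputs whose
density lies in $[a,b]^q$ and has the same moments as that of $V$, up to degree $m+1$. Let $U$ be $V'$ followed by an erasure with
probability $1-r^2$. Then $U$ has at most $n$ outputs, its density lies in $[a,b]^q$, and
\[
r^3J_p(V)\le J_p(U)\le rJ_p(V).
\]
Consider the channel which equals $U\otimes U$ with probability $\delta_m$ and $U$ otherwise. It dominates $V$, by Lemma
\ref{Lrep} and the identity $1+\delta_ma/(2b)=r^{-3}$. For $D'=D+{\rm Bin}(D,\delta_m)$ we therefore have
$MU^{\otimes D'}\succeq MV^{\otimes D}=V$.

Now apply Carath\'eodory's theorem to the vector formed by $k$ and the moments of $MU^{\otimes k}$, with $k$ distributed
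as $D'$. We obtain $D''$ with at most $n$ values and mean $(1+\delta_m)d$ for which, by \eqref{mom},
\[
J_p(MU^{\otimes D''})\ge rJ_p(MU^{\otimes D'})\ge rJ_p(V)\ge J_p(U).
\]
Thus $(1+\delta_m)c_n\ge1/d$ for every reconstructive law.
\Cox

From now on $\a$ is uniform, and $I$ and $g$ are as in the Example. Put
\[
\psi(s)=s-g(s),\qquad\omega(s)=\min\{s,s^3\},\qquad H_f(p)=I[h_{p,f}].
\]
By \eqref{chain} and \eqref{inf}, for every channel $U$,
\begin{equation}\label{deriv}
\E\,\Gamma_{G(sI)}(\a^U,f)=\int_0^s\E H_f\bigl(\a^{U\otimes G(tI)}\bigr)\,dt .
\end{equation}
In particular $g'(s)=\E H_f(\a^{G(sI)})$ whenever $\Var_\a f=1$. The positivity of $\psi$ for $q=3,4$ goes back to
\cite{Sly,MSS}. The next lemma derives it from the symmetrized entropy.

\begin{lem}\label{Lg}
For every $q$ we have $\psi'(s)=(4-q)s+O(s^2)$ as $s\to0$, and
\begin{equation}\label{ode}
\psi'+4\psi\ge(4-q)g+\tfrac{q-1}{3}g^2 .
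\end{equation}
For $q\le4$ there is a $c_0>0$ with $\psi\ge c_0\omega$. Moreover, $\k_5<1.09$.
\end{lem}

{\bf Proof.} Let $x=1+u$ be the density of $G(sI)$, and let $\mu=\av{u^3}$ and $\chi=\av{u^2}$. Summing
over an orthonormal basis of centered functions $f$ gives
\[
\sum_fH_f(\a x)=q\av{x^2}-2\av{x^3}+\av{x^2}^2=q-1+(q-4)\chi-2\mu+\chi^2 .
\]
Hence
\begin{equation}\label{psi}
(q-1)\psi'=\E[(4-q)\chi+2\mu-\chi^2],\qquad\E\chi=(q-1)g .
\end{equation}
As $s\to0$, the explicit Gaussian densities give $u=\sqrt s\,\zeta+O(s)$ in every $L^r$, $r<\infty$, with $\zeta$ a centered Gaussian vector.
So $\E\mu$ and $\E\chi^2$ are $O(s^2)$. Also $g=s+O(s^2)$ by \eqref{inf}. This proves the first claim.

Next, by Cauchy-Schwarz and $\av{1+tu}=1$,
\[
L(x)=\chi-\frac\mu2+\int_0^1t^2\Bigl\langle\frac{u^4}{1+tu}\Bigr\rangle dt\ge\chi-\frac\mu2+\frac{\chi^2}3 .
\]
By \eqref{SKL}, $\E L(x)=(q-1)s$. Thus $(q-1)\psi\ge\E[-\mu/2+\chi^2/3]$. Add four times this inequality to
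\eqref{psi}. The third moments cancel, and Jensen's inequality gives \eqref{ode}.

For $q\le4$ we obtain $\psi(s)\ge\frac13\int_0^se^{-4(s-t)}g(t)^2dt$. Together with $\psi(s)\ge s-1$ this gives $\psi\ge c_0\omega$.

Finally, let $q=5$ and suppose that $\k=\k_5>1$. The supremum is then attained at some $s>0$, where $g=\k s$ and $g'=\k$. There \eqref{ode} gives
\[
\k-1\le(4/\k-3)g-\tfrac43g^2\le\tfrac3{16}(4/\k-3)_+^2,
\]
which fails for $\k\ge1.09$.
\Cox

Let now $q\le4$ and $0<\rho\le1/8$; the case $\rho=0$ of Theorem \ref{T4} is trivial. All constants below are absolute.
For a channel $V$ with density $1+u$ define
\[
s(V)=\|C(V)\|_I\le1,\qquad\tau(V)=\sum_{i,j,k}|\E u_iu_ju_k|+\E\av{u^2}^2 .
\]
Then $s(V)\le\chi(V)\le3s(V)$ and $s(V)^2\le\tau(V)$. A message has $|u_i|\le q\rho\le1/2$, and hence
$\tau(V)\le K\rho\,s(V)$. We need a refinement of the Gaussian comparison in which the error is controlled by $\tau$.

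\begin{prop}\label{Pfine}
Let $V_1,\dots,V_k$ be messages, with $s_j=s(V_j)$ and $\tau_j=\tau(V_j)$. Put $X=\sum_js_j$, $\hat X=\min\{X,1\}$,
$Y=\sum_j\tau_j$ and $W=\bigotimes_jV_j$. For some absolute constant $c_1\in(0,1]$,
\[
s(MW)\le\rho^2\bigl(X-c_1\omega(X)+KY\hat X\bigr),\qquad\tau(MW)\le K\rho^3(Y+X\hat X).
\]
\end{prop}

{\bf Proof.} Since $M$ has norm $\rho$ on centered vectors, $s(MW)\le\rho^2s(W)$ and $\tau(MW)\le K\rho^3\tau(W)$.
The second claim therefore follows from \eqref{add2}.

For the first, fix $f$ with $\Var_\a f=1$, so that $H_f(\a)=1$. We use \eqref{tele} at the prior $\a$, with $V_j'=G(s_jI)$. By Proposition
\ref{PG}, $U_j\preceq G(2XI)$, so $\chi(U_j)\le3g(2X)\le6\hat X$. Hence the posterior $\pi=\a^{U_j}$ has mean $\a$ and
$\E|\pi-\a|^2\le K\hat X$.

Let $1+u$ be the density of $V_j$. For fixed $p$ put $h=h_{p,f}$ and $z=(p-\a)\cdot u=p\cdot u$. Then
\[
\Gamma_{V_j}(p,f)=C(V_j)[h]-\E(h\cdot u)^2z+\E\frac{(h\cdot u)^2z^2}{1+z}.
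\]
The first term is at most $s_jH_f(p)$. The second is a polynomial in $p$, of bounded degree and with coefficients $O(\tau_j)$, which vanishes at $\a$.
The third is at most $K\tau_j|p-\a|^2$. When we average over $p=\pi$, the part of the second term which is linear in $p-\a$ drops out, and we get
\[
\E\,\Gamma_{V_j}(\pi,f)\le s_j\E H_f(\pi)+K\tau_j\hat X .
\]

For $t\le1$ the density $y$ of $G(tI)$ satisfies $\E[\chi(y)(\min_iy_i)^{-3}]\le Kt$, because $\E\chi(y)^2\le Kt^2$ and
the negative moments of $y$ are bounded. So \eqref{add}, applied to $F(x)=H_f(\a x)-1$, gives
\[
\E H_f\bigl(\a^{U_j\otimes G(tI)}\bigr)\ge\E H_f(\pi)-\psi'(t)-Kt\hat X .
\]
By \eqref{deriv} it follows that
\[
\E\,\Gamma_{G(s_jI)}(\pi,f)\ge s_j\E H_f(\pi)-\psi(s_j)-Ks_j^2\hat X .
\]
Insert both estimates in \eqref{tele}, use $s_j^2\le\tau_j$, and take the supremum over $f$. This yields
\[
s(W)\le X-\Omega+KY\hat X,\qquad\Omega=\psi(X)-\sum_j\psi(s_j).
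\]

It remains to show that $\Omega\ge c_1\omega(X)-KY\hat X$, for which we use Lemma \ref{Lg}. If $q=4$, then
$\psi(s_j)\le Ks_j^3\le K\tau_j\hat X$, and we are done. If $q\le3$, then $\psi(s_j)\le K\tau_j$, so $\Omega\ge\psi(X)-KY$.
This suffices when $X$ exceeds a fixed $X_1\in(0,1]$. Choose $X_1$ so that on $(0,X_1]$ the function $\psi(s)/s$ increases
and $\psi(s)\ge s^2/4$. For $X\le X_1$ we then have $\Omega\ge0$, and so $\Omega\ge X\Omega\ge X^3/4-KXY$.
\Cox

{\bf Proof of Theorem \ref{T4}.}
We keep the notation of Proposition \ref{Pfine}, discard trivial messages, and assume $X>0$. Put $Z=\sum_j\tau_j^2/s_j$.
By Cauchy-Schwarz $Y^2\le XZ$, so $Y\hat X\le\sqrt{Z\omega(X)}$. Hence, for some $K_1$,
\[
s(MW)\le t:=\rho^2\Bigl(X-\frac{c_1}2\omega(X)+K_1Z\Bigr).
\]
Since $t\ge\rho^2X/2$, we also have $\tau(MW)^2/t\le K_2\rho^4(Z+\omega(X))$ for some $K_2$.

With $B=2K_1$, define the Lyapunov function
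\[
\LL(V)=s(V)+B\,\tau(V)^2/s(V),
\]
and let $\LL(V)=0$ for trivial $V$. Choose $\rho_0\le1/8$ so small that $BK_2\rho_0^2\le\min\{K_1,c_1/4\}$ and that
$\sqrt B\,\tau\le s$ for all messages when $\rho\le\rho_0$. Then $s\le\LL\le2s$, and $r\mapsto r+B\tau^2/r$ increases for $r\ge s$. Therefore
\[
\LL(MW)\le t+B\,\tau(MW)^2/t\le\rho^2\Bigl(X+BZ-\frac{c_1}4\omega(X)\Bigr).
\]
Now $X+BZ=\sum_j\LL(V_j)$ and $\omega(X)\ge\sum_js_j^3\ge\frac18\sum_j\LL(V_j)^3$. Thus, on every tree,
\begin{equation}\label{lyap}
\LL(V_v^N)\le\rho^2\sum_{w:v\to w}\Bigl(\LL(V_w^N)-\frac{c_1}{32}\LL(V_w^N)^3\Bigr)\qquad(|v|<N),
\end{equation}
and this is trivially true when $X=0$. Lemma \ref{Lrec}(ii) gives extremality when $\br(T)\rho^2<1$.

For a Galton-Watson tree with $d\rho^2\le1$, let $e_N$ be the average over trees of $\LL(V_v^N)$ at the root.
By \eqref{lyap} and Jensen's inequality, $e_{N+1}\le e_N-\frac{c_1}{32}e_N^3$. So $e_N\to0$, the fixed point of Lemma
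\ref{Lrec}(i) is trivial, and $\P$ is extremal for almost every tree.
\Cox

\begin{thebibliography}{99}

\bibitem{BM} N. Bhatnagar, E. Maneva, {\em A computational method for bounding the probability of
reconstruction on trees}, SIAM J. Discrete Math. \textbf{25} (2011).

\bibitem{BRZ} P. Bleher, J. Ruiz, V. Zagrebnov, {\em On the purity of the limiting Gibbs state for the Ising
model on the Bethe lattice}, J. Stat. Phys. \textbf{79} (1995).

\bibitem{BCMR} C. Borgs, J. Chayes, E. Mossel, S. Roch, {\em The Kesten-Stigum reconstruction bound is tight
for roughly symmetric binary channels}, Proc. FOCS (2006).

\bibitem{FK} M. Formentin, C. K\"ulske, {\em A symmetric entropy bound on the non-reconstruction regime of
Markov chains on Galton-Watson trees}, arXiv:0903.2962.

\bibitem{GP} Y. Gu, Y. Polyanskiy, {\em Non-linear log-Sobolev inequalities for the Potts semigroup and
applications to reconstruction problems}, arXiv:2005.05444.

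\bibitem{GRP} Y. Gu, H. Roozbehani, Y. Polyanskiy, {\em Broadcasting on trees near criticality}, arXiv:2005.07801.

\bibitem{KS} H. Kesten, B. Stigum, {\em Additional limit theorems for indecomposable multidimensional
Galton-Watson processes}, Ann. Math. Statist. \textbf{37} (1966).

\bibitem{KM} J. K\"orner, K. Marton, {\em Comparison of two noisy channels}, in: Topics in Information Theory,
North-Holland (1977).

\bibitem{LN} W. Liu, N. Ning, {\em Large degree asymptotics and the reconstruction threshold of the asymmetric
binary channels}, arXiv:1812.06039.

\bibitem{LP} R. Lyons, Y. Peres, {\em Probability on Trees and Networks}, Cambridge University Press (2016).

\bibitem{MaPo} A. Makur, Y. Polyanskiy, {\em Comparison of channels: criteria for domination by a symmetric
channel}, IEEE Trans. Inform. Theory \textbf{64} (2018).

\bibitem{Mo} E. Mossel, {\em Reconstruction on trees: beating the second eigenvalue}, Ann. Appl. Probab.
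\textbf{11} (2001).

\bibitem{MP} E. Mossel, Y. Peres, {\em Information flow on trees}, Ann. Appl. Probab. \textbf{13}, 817-844 (2003).

\bibitem{MSS} E. Mossel, A. Sly, Y. Sohn, {\em Exact phase transitions for stochastic block models and
reconstruction on trees}, arXiv:2212.03362.

\bibitem{OA3} OpenAI, {\em The exact reconstruction threshold for the three-state symmetric channel},
preprint, github.com/openai/math (2026).

\bibitem{OA4} OpenAI, {\em The reconstruction threshold for the ferromagnetic four-state Potts model},
preprint, github.com/openai/math (2026).

\bibitem{OAcap} OpenAI, {\em A capacity criterion for four-state Potts reconstruction on trees},
preprint, github.com/openai/math (2026).

\bibitem{Sly} A. Sly, {\em Reconstruction for the Potts model}, Ann. Probab. \textbf{39}, 1365-1406 (2011).

\end{thebibliography}
\end{document}
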